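\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bx}{\mathbf{x}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\dv}{div}

\title{Almost all Sasaki-Einstein metrics in dimension~$5$ are irregular}
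\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We count the simply connected Sasaki-Einstein $5$-manifolds of volume at least $V$, up to isomorphism of their contact forms. The logarithm of their number has order $V^{-1/3}$. The proportion of quasi-regular ones tends to zero faster than every power of $V$.
\end{abstract}
\maketitle

\section{Introduction}
A compact Sasaki-Einstein $5$-manifold $L$ is the link of an isolated three-dimensional Fano cone singularity $(X,\xi)$. By \cite{CS} the cones which occur are the K-stable ones. The structure is \emph{quasi-regular} if all orbits of the Reeb field $\xi$ are closed, and \emph{irregular} otherwise. Cheeger and Tian \cite{CT} expected that the second case does not occur. It was found on $S^2\times S^3$ in \cite{GMSW}, and many more toric examples followed from \cite{FOW}. S\"u{\ss} \cite{Su} constructed continuous families of non-toric irregular structures and excluded irregular structures on rational homology $5$-spheres.

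Quasi-regular structures are abundant as well, see \cite{BG}, and unlike irregular ones they need no symmetry beyond the Reeb flow. The two classes can be compared, since only finitely many families have volume above a given bound. This was proved in \cite{LMS,Zh} for our dimension and in \cite{XZ} in general. It leads to two questions.

\begin{question}\label{q:count}
How many Sasaki-Einstein $5$-manifolds have volume at least $V$?
\end{question}
\begin{question}\label{q:typical}
Are the irregular ones the exception or the rule?
\end{question}

We say that two Sasaki-Einstein manifolds have the same \emph{type} if a diffeomorphism identifies their contact forms. The type determines the volume and the Reeb flow. By Gray's theorem it is constant under deformations of the Sasakian structure with fixed Reeb field. In particular, each family of \cite{Su} is a single type. Let $\cN(V)$ be the number of types of simply connected Sasaki-Einstein $5$-manifolds of volume at least $V$. Let $\cN_{\mathrm{qr}}(V)$ be the number of quasi-regular ones.

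\begin{theorem}\label{thm:main}
Set $c_0=(18\,\zeta(3)\,\pi^5)^{1/3}$. As $V\to0$ the following hold.
\begin{enumerate}
\item $c_0\le\liminf V^{1/3}\log\cN(V)\le\limsup V^{1/3}\log\cN(V)<\infty$.
\item $\cN_{\mathrm{qr}}(V)/\cN(V)=O(V^A)$ for every $A>0$.
\item Apart from a proportion of at most $\exp(-c_0V^{-1/3}/100)$, every type comes from a toric cone or from a cone of complexity $1$ with a toric degeneration.
\end{enumerate}
\end{theorem}

For toric cones Question~\ref{q:count} is a variant of Arnold's problem of counting lattice polygons \cite{Ar,BP}. The two are connected by the Blaschke-Santal\'o inequality, which was applied to toric cones in \cite{Be,MS}. The proof of the theorem has to go beyond this in two ways.

First, we have to count cones without additional symmetry. We show that K-stability forces their exponential growth rate to be strictly smaller than $c_0$. This uses complements in the manner of \cite{Bi} and the integral affine surfaces of \cite{GHK}.

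Second, we have to show that the Reeb field of a typical polygon is irrational. It is the critical point of a rational function \cite{MSY}, whose algebraic degree is studied in \cite{Deg}. In our situation the degree of this function grows with the polygon, while a typical vertex can only be moved in boundedly many ways. We combine an argument in the style of Kesten's pattern theorem \cite{Ke} with Karatsuba's treatment of sums of reciprocals \cite{Ka} and with auxiliary polynomials as in \cite{BPi,GK}.

Section~\ref{sec:chains} contains the convex geometry. In Section~\ref{sec:torus} we count cones with an action of a two-dimensional torus, using the description from \cite{Su}. In Section~\ref{sec:two} we count all other cones. In Section~\ref{sec:rational} we show that rational Reeb fields are rare and prove Theorem~\ref{thm:main}.

\section{Convex lattice chains}\label{sec:chains}
Throughout the paper $V$ is small and
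\[
k=V^{-1/3},\qquad \alpha_0=\frac{27V}{2\pi^3},\qquad \gamma_0=\frac{3\zeta(3)}{2\zeta(2)}=1.096\ldots
\]
Then $c_0k=3(\gamma_0\pi^4/\alpha_0)^{1/3}$. A quantity is \emph{polynomially bounded} if it is at most $k^{O(1)}$. The letter $c$ denotes positive constants.

We write $|P|$ for the area of a planar set and $P^\circ=\{m\mid\langle m,\cdot\rangle\le1\text{ on }P\}$ for its polar. For a convex body the function $x\mapsto|(P-x)^\circ|$ is convex and has a unique minimum point $x$. There the polar has barycentre $0$, and
\begin{equation}\label{eq:santalo}
|P|\,|(P-x)^\circ|\le\pi^2,\qquad -(P-x)\subset2(P-x).
\end{equation}
The first relation is the Blaschke-Santal\'o inequality. We also use that a half-plane containing the barycentre of a convex body contains at least $4/9$ of its area \cite{Gr}.

\begin{lemma}\label{lem:sector}
Let $P$ be a bounded star-shaped set in a sector of angle at most $\pi$. Assume that for a dense set of directions $v$ in the sector there is a convex body $\Pi_v\subset P^\circ$ of area $a$ whose barycentre $b$ fulfils $\langle b,v\rangle\ge0$. Then $a|P|\le\frac9{16}\pi^2$.
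\end{lemma}
\begin{proof}
Choose a half-plane containing the sector. The ray through $v$ cuts it into two cones $C_\pm$, whose duals cover $\{\langle\cdot,v\rangle\ge0\}$. We have
\[|P\cap C_\pm|\,|P^\circ\cap C_\pm^\vee|\le\pi^2/16.\]
Indeed, transform $C_\pm$ into a quadrant, reflect in both axes and apply \eqref{eq:santalo} to the convex hull. Now let $v$ approach the direction which bisects $P$. We obtain $\frac49a\le2\cdot\frac{\pi^2}{16}\cdot\frac2{|P|}$.
\end{proof}

A \emph{chain} is a polygonal arc $v_0,\dots,v_n$, with a corner at each inner vertex, running counterclockwise along the boundary of a convex set which contains the origin. We require that no edge line passes through the origin. Let $m_i$ be the linear form which equals $1$ on $[v_{i-1},v_i]$. We set
\[
p_i=\det(v_{i-1},v_i),\quad q_i=\det(m_i,m_{i+1}),\quad p=\sum p_i,\quad q=\sum q_i.
\]
For $i\le j$ one has $\det(m_i,m_j)=\sum_{i\le t<j}q_t\langle m_i,v_t\rangle\le q$. Since $\langle m_j,v_i-v_{i-1}\rangle=p_i\det(m_i,m_j)$, summation gives
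\begin{equation}\label{eq:flat}
1-pq\le\langle m_i,v_j\rangle\le1\qquad\text{for all }i,j.
\end{equation}

\begin{proposition}\label{prop:count}
Consider a set of objects, each determined by one of $e^{o(k)}$ auxiliary data and by $O(\log k)$ chains with polynomially bounded integral vertices. The edges of each chain are primitive in a lattice $\Lambda$ prescribed by the auxiliary data. The origin may depend on the object. Assume that for every object there are numbers $I,\bar q,\theta$, such that these lattices have covolume at least $I$ and
\[
I\bar q\ge2\alpha_0,\qquad\sum q\le\bar q,\qquad\sum p\le4\pi^2\theta/\bar q,
\]
where the sums run over its chains. Assume further that one of the following holds.
\begin{enumerate}
\item $\theta=9/16$.
\item $\theta=15/16$, and for each chain there is a Euclidean metric in which $|m_i|^2=O(\bar q)$ and $\Lambda$ has index at most $3$ in a square or hexagonal lattice of covolume $1$.
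\end{enumerate}
Then there are at most $e^{0.98c_0k}$ objects.
\end{proposition}
\begin{proof}
Let $\ell$ be a positive linear form on a pointed cone $C$, and normalise the measure by $\Lambda$. We claim that
\begin{equation}\label{eq:crude}
\sum_{w\in C\text{ primitive}}e^{-\ell(w)}\le1+\frac85\int_Ce^{-\ell}.
\end{equation}
We may assume that $C$ is rational. Let $\ell_0,\dots,\ell_r$ be the values of $\ell$ on the primitive generators of its minimal regular subdivision. The integral equals $\sum1/(\ell_i\ell_{i+1})$, and this sum also bounds the contribution of the interior points of the regular cones. The sequence $\ell_i$ is convex. Hence, with one exception, the rays can be assigned to distinct adjacent pairs in which they have the larger value. Now $e^{-t}<\frac35t^{-2}$ gives \eqref{eq:crude}.

By omitting $O(\log k)$ edges, cut the chains into $O(\log k)$ blocks with $p\le1/(\bar q\log k)$. Record the auxiliary data and the first and last edge of each block. There are $e^{o(k)}$ records. Fix a record and one object which realises it.

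For a block of this object let $C$ be the cone spanned by its edge vectors and put $\ell=\det(v_0,\cdot)$. By \eqref{eq:flat} the triangle $K=C\cap\{\ell\le1\}$ has area at most $(1+o(1))q/2$. The corresponding block of any object with the same record is given by a set of primitive vectors in $C$, on which $\ell$ sums to $\ell(v_n-v_0)\le p$. For every $\beta>0$ the number of such sets is at most
\[
e^{\beta p}\prod_{w\in C\text{ primitive}}\bigl(1+e^{-\beta\ell(w)}\bigr)\le\exp\Bigl(\beta p+\frac{\gamma|K|}{I\beta^2}+E\Bigr).
\]
By \eqref{eq:crude} we may take $\gamma=16/5$ and $E=1$, and we do so in case (1). In case (2) we count primitive points by M\"obius inversion. Since $\int_0^\infty t\log(1+e^{-t})\,dt=\frac34\zeta(3)$, this gives $\gamma=\gamma_0$ and $E=O(r\log r)$ with $r=2+\sqrt{\bar q}/\beta$.

Multiply over the blocks and choose $\beta^3=\gamma\bar q^2/(4\pi^2\theta I)$. In case (2) we get $r=O(\sqrt k)$. The total exponent is at most $(\gamma\theta^2/\gamma_0)^{1/3}c_0k+o(k)$. The factor in front of $c_0k$ is less than $0.974$ in case (1) and less than $0.958$ in case (2).
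\end{proof}

A lattice polygon of area $O(k^3)$ has $O(k)$ vertices and is equivalent to one with polynomially bounded vertices. There are $e^{O(k)}$ equivalence classes \cite{Ar,BP}. We put such a polygon in \emph{round position} by an area preserving real affine map which makes a largest vertex triangle equilateral. Its perimeter then is $O(k^{3/2})$.

\begin{lemma}\label{lem:few}
For small $\eta>0$, at most $e^{c_0k/2}$ of these classes have fewer than $\eta k$ edges and at most one non-primitive edge.
\end{lemma}
\begin{proof}
Record a largest vertex triangle and the non-primitive edge. In round position apply \eqref{eq:crude} to the four quadrants, with the $\ell^1$-norm, and give each edge the additional weight $\eta$. This bounds the number of polygons by
\[k^{O(1)}\eta^{-\eta k}\exp O(\beta k^{3/2}+\eta\beta^{-2}).\]
Take $\beta=\eta^{1/3}k^{-1/2}$.
\end{proof}

An \emph{ear} of a lattice polygon is a triangle of area $1/2$ formed by three consecutive vertices.

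\begin{lemma}\label{lem:ear}
There is a number $b$ with the following property. Let $[v,w]$ be an edge of a lattice polygon $Q$ with at least $b$ vertices. Then $Q$ contains a convex lattice pentagon $v,z_1,z_2,z_3,w$ with the ear $z_1z_2z_3$, whose four edges other than $[v,w]$ are primitive.
\end{lemma}
\begin{proof}
Choose a metric in which $Q$ lies between concentric discs of radii $1$ and $2$. A line contains at most two vertices. Hence, the second minimum $\lambda_2$ of the lattice is $O(1/b)$. So there is a lattice basis $f,f'$ of length $O(1/b)$ within the angle $1/10$ of $w-v$. For a suitable order of $f,f'$, every lattice point $z_1$ in the concentric disc of radius $1/3$ gives a convex pentagon with $z_2=z_1+f$ and $z_3=z_2+f'$.

Let $n$ be the number of these points. For a fixed prime $l$, the number of those with $z_1-v$ divisible by $l$ is $(1+o(1))n/l^2$ as $b\to\infty$. Discard the $o(n)$ points on the line through $v$ parallel to a shortest lattice vector. For the others divisibility forces $l\lambda_2\le3$, so the count is $O(n/l^2)$ uniformly in $l$. The same holds for $z_3-w$. The claim follows from $2\sum_ll^{-2}<1$.
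\end{proof}

\section{Cones with an action of a two-dimensional torus}\label{sec:torus}
Let $L$ be a simply connected Sasaki-Einstein $5$-manifold with $\Vol(L)\ge V$. Its cone $X$ is Gorenstein. We set $\alpha=27\Vol(L)/(2\pi^3)$, so that $\alpha_0\le\alpha\le27/2$. The Reeb valuation minimises the normalised volume among all valuations centred at the vertex \cite{LX}, and the minimum is $2\alpha$. We rescale $\xi$ to log discrepancy $1$ and call the result the \emph{Reeb point} $o$. The complexity of $X$ refers to a maximal torus containing $\xi$.

We use polyhedral divisors as in \cite[Sec.~4]{Su}. A cone of complexity $1$ is given by $\D=\sum\D_z\cdot z$ on $\PP^1$, with tail cone $\sigma\subset N_\RR\cong\RR^2$. Let $\mu(v)$ denote the denominator of a vertex $v$. The Gorenstein condition provides a weight $u\in M$ and integers $a_z$ with
\begin{equation}\label{eq:gor}
\langle u,v\rangle=a_z-1+\frac1{\mu(v)}\quad\text{for all vertices $v$ of }\D_z,\qquad\sum a_z=2.
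\end{equation}
Moreover, $u=1$ on the primitive generators of the rays of $\sigma$ which miss $\deg\D$.

Let $e$ generate $N\cap u^\perp$. By \eqref{eq:gor} and the criterion for isolated singularities \cite[Prop.~5.1]{Su}, a coefficient with integral vertices is a lattice translate of $\sigma$ or of $S=[0,e]+\sigma$. We absorb these translations into one coefficient and write $\nu$ for the number of copies of $S$. By log-terminality at most three coefficients have a non-integral vertex. We call $X$ \emph{polygonal} if there are at most two of them, or if $X$ is toric.

\begin{definition}
A \emph{marked polygon} is a lattice polygon $P\subset\RR^2\times\{1\}$ with an integer $\nu\ge0$. If $\nu=0$, all edges are primitive. If $\nu>0$, we are also given a primitive linear form $y$ on $\ZZ^3$ which takes both signs on $P$. Its minimum $-j$ is attained on an edge of lattice length $\nu j$ or $\nu j+1$, and all other edges are primitive. The line $y=0$ is the \emph{axis}.
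\end{definition}

Polygonal cones correspond to marked polygons, and $\nu=0$ is the toric case. For $\nu>0$ let $\D_0,\D_\infty$ be the two remaining coefficients. For $0\le t\le\nu$ let $\sigma_t$ be the cone spanned by
\[
(\D_0+tS)\times\{1\},\qquad\sigma\times\{0\},\qquad(\D_\infty+(\nu-t)S)\times\{-1\}.
\]
Let $P_t$ be its section by $(u,1-a_0)=1$ and let $y$ be the last coordinate. The conditions of \cite[Prop.~5.1]{Su} say exactly that $P=P_0$ is a marked polygon. One obtains $P_t$ from $P$ by moving each point of the right-hand boundary by $tye$. The marked polygon determines the type, since the positions of the $\nu$ points vary in a connected family.

Put
\[F_t(x)=|(P_t-x)^\circ|=\frac12\int_{\sigma_t^\vee}e^{-\langle m,x\rangle}dm.\]
The cone $\sigma_t^\vee$ arises from $\sigma_0^\vee$ by adding $t\max(0,-\langle\cdot,e\rangle)$ to the last coordinate. Hence,
\begin{equation}\label{eq:mono}
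F_t(x)\text{ is non-increasing in $t$ if }y(x)\ge0,\text{ and non-decreasing if }y(x)\le0.
\end{equation}
For $\nu=0$ the link is Sasaki-Einstein, $o$ is the minimum point of $F_0$ and $\alpha=F_0(o)$, see \cite{MSY,FOW}. For $\nu>0$ the only candidate for $o$ is the minimum point of $F_0$ on the axis, and again $\alpha=F_0(o)$. The cones $\sigma_0,\sigma_\nu$ give toric degenerations. For them the stability criterion \cite[Thm.~4.10]{Su} reads
\begin{equation}\label{eq:stable}
\partial_yF_0(o)>0>\partial_yF_\nu(o).
\end{equation}
If $\max_Py\ge2$ and $j\ge2$, there are no other admissible degenerations, and \eqref{eq:stable} implies the existence of a Sasaki-Einstein structure. In any case the weak inequalities are necessary. So the Reeb point of a Sasaki-Einstein structure is the minimum point of some $F_t$.

Let $\cP$ be the set of equivalence classes of marked polygons with $\min F_t\ge\alpha_0$ for some $t$ and, if $\nu>0$, with $j/2\le\max_Py\le2j$. By \eqref{eq:santalo} it contains all polygonal cones which we have to count. Let $\cS\subset\cP$ consist of the elements whose link is simply connected and Sasaki-Einstein.

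For such a $t$ we have $|P_t|=O(k^3)$. If $\nu>0$, then $P_t$ has a horizontal edge of length at least $\nu j/4$, and the horizontal chords of $P$ exceed those of $P_t$ by at most $\nu j$. Hence, $|P|=O(k^3)$ and the marking is polynomially bounded.

Suppose that an arc of $\partial P$ avoids the axis and the extremal points of $y$. This is no condition if $\nu=0$. Replace the arc by an arc inside its convex hull, with the same end points and with primitive edges. Then every $P_t$ shrinks. Hence, \emph{$\cP$ is closed under such replacements.}

\begin{lemma}\label{lem:lower}
We have $e^{(c_0-o(1))k}\le|\cP|\le e^{O(k)}$ and $|\cP|\le k^{O(1)}|\cS|$.
\end{lemma}
\begin{proof}
The bound $e^{O(k)}$ follows from the area estimate. For the lower bound we use Sinai's model \cite{Si}. Let $\beta^3=\gamma_0/R$. Select each primitive vector $w$ with argument in $[0,\pi)$ independently with probability $1/(1+e^{\beta|w|})$.

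By Chebyshev's inequality, with probability tending to $1$ the selected vectors form an arc within $o(R)$ of a semicircle of radius $R$. Each such selection has probability $\exp(-(\frac32\pi\gamma_0+o(1))\beta^{-2})$. A proportion $R^{-O(1)}$ of these arcs have the same sum. Any two of those, one rotated by $\pi$, form a polygon with primitive edges in a disc of radius $(1+o(1))R$. Choosing $\pi/R^2=(1+o(1))\alpha_0$ gives the lower bound, since each class occurs only polynomially often.

For the last claim, Lemma~\ref{lem:few} allows us to consider only polygons with at least $\eta k$ edges. Insert an ear in place of $b$ consecutive edges by Lemma~\ref{lem:ear}. The fundamental group of the link is a quotient of $\ZZ^3$ in which the vertices of the ear vanish. So it is trivial. If $\nu=0$ or \eqref{eq:stable} holds, the result lies in $\cS$.

Otherwise assume $\partial_yF_0(o)\le0$; the other case is symmetric. Convexity gives $F_0\ge F_0(o)\ge\alpha_0$ on $y\le0$, and \eqref{eq:mono} gives $F_0\ge\alpha_0$ on $y\ge0$. Forget the marking and apply Lemma~\ref{lem:ear} to an arc containing the non-primitive edge. This produces a toric element of $\cS$. In all cases we changed boundedly many vertices, so the map has polynomially bounded fibres.
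\end{proof}

\begin{lemma}\label{lem:types}
An irregular type comes from at most $k^{O(1)}$ elements of $\cS$.
\end{lemma}
\begin{proof}
The type determines the action of the closure $T$ of the Reeb flow. If $\dim T=3$, the moment cone determines $P$.

Otherwise the Lie algebra of $T$ is $\{y=0\}$, where for $\nu=0$ this defines $y$. A vertex $v_i$ with $|y(v_i)|\ge2$ gives a three-dimensional submanifold with generic isotropy of order $|y(v_i)|$. These are all such submanifolds with finite non-trivial isotropy, and their incidence graph consists of boundedly many paths or of a cycle. Two consecutive ones meet in a closed Reeb orbit. If they lie on the same side of the axis, $T$ acts on this orbit by the character
\[\pm\det\bigl(y(v_i)v_{i+1}-y(v_{i+1})v_i,\ \cdot\ \bigr),\]
where the sign depends only on the side and on an orientation.

After polynomially many choices we therefore know boundedly many arcs, which contain all but boundedly many vertices, each up to a linear transformation. Three vertices of each arc, the remaining vertices and the marking then determine the element of $\cS$.
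\end{proof}

\begin{proposition}\label{prop:three}
At most $e^{0.98c_0k}$ of the types counted by $\cN(V)$ come from non-polygonal cones of complexity $1$.
\end{proposition}
\begin{proof}
Let $\D_1,\D_2,\D_3$ be the coefficients with non-integral vertices and $\bar\mu_1\ge\bar\mu_2\ge\bar\mu_3$ their largest denominators. By log-terminality this triple is $(\bar\mu_1,2,2)$, or $(\bar\mu_1,3,2)$ with $\bar\mu_1\le5$.

If an integer divides $u$, then by \eqref{eq:gor} it is prime to the $\bar\mu_i$ and divides $\bar\mu_1\bar\mu_2\bar\mu_3(\sum1/\bar\mu_i-1)$. This number is $4$ in the first case and $6-\bar\mu_1$ in the second. Hence, $u$ is primitive. Complete it to a basis by $x\in M$ with $\langle x,e\rangle=1$, and normalise the $a_i$ by translations.

Let $P^i$ be the section of the closed cone over $\D_i\times\{1\}$ by $u_i=(u,1-a_i)=1$. A vertex $v$ of $\D_i$ gives the lattice point $(X_i,\mu_i)=\mu(v)(\langle x,v\rangle,1)$ of $P^i$. The three polygons have the common base $J=\sigma\cap\{u=1\}$, which contains $o$.

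Let $\tau$ be the cone spanned by $\D_1\times\{1\}$, $\sigma\times\{0\}$ and $(\sum_{z\ne1}\D_z)\times\{-1\}$. An interior point $v$ of $P^1$ is a valuation of log discrepancy $1$ and volume $\int_{\tau^\vee}e^{-\langle m,v\rangle}dm$. Write the section of $\tau^\vee$ by $o=1$ as $u_1-\Pi$. Then $\Pi\subset(P^1-o)^\circ$ has area $\alpha$. The minimality of $o$ says that the barycentre of $\Pi$ is non-negative on $P^1-o$. So Lemma~\ref{lem:sector} gives
\begin{equation}\label{eq:arm}
\tfrac12\bar\mu_1\operatorname{length}(J)\le|P^1|\le\frac{9\pi^2}{16\alpha}.
\end{equation}

Since $\deg\D\subset\sigma$, the interval $J$ contains the numbers
\begin{equation}\label{eq:J}
\frac{t+\sum X_i/\mu_i}{\sum1/\mu_i-1},\qquad t\in\{0,\nu\},
\end{equation}
for every choice of three vertices. Each end point of $J$ is an integer or of this form.

We claim that $\operatorname{length}(J)\ge c$. For $(\bar\mu_1,3,2)$ the denominators are bounded. For $(\bar\mu_1,2,2)$ the number \eqref{eq:J} lies in $\frac12\ZZ$ if $\mu_2=\mu_3=2$. Otherwise it is a weighted mean of such a number and another element of $\frac12\ZZ$, with weight at least $1/3$ on the latter. Hence, the length is at least $1/6$.

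Now \eqref{eq:arm} bounds $\bar\mu_1$ and the length of $J$ polynomially. Change $x$ by a multiple of $u$ so that $J$ meets $[0,1]$. Translate $\D_2,\D_3$ along $e$ so that each has a bounded vertex. Then \eqref{eq:J} bounds $\nu$ and all vertices polynomially.

The polygons $P^2,P^3$ have boundedly many vertices, and so has $P^1$ unless $\bar\mu_2=2$. In that case \eqref{eq:gor} gives $u_1\in\tau^\vee$, that is $0\in\Pi$. The edges of $P^1$ away from $J$ are primitive and form a chain whose forms $m_i$ lie in $\Pi$. So $q\le2\alpha$ and $p\le2|P^1|$. Proposition~\ref{prop:count}\,(1) applies with $I=1$ and $\bar q=2\alpha$.
\end{proof}

\section{Cones of complexity $2$}\label{sec:two}
This section is devoted to the following bound.

\begin{proposition}\label{prop:two}
At most $e^{0.98c_0k}$ of the types counted by $\cN(V)$ come from cones of complexity $2$.
\end{proposition}

Such a cone is quasi-regular. Its quotient is a K\"ahler-Einstein orbifold $(Z,\Delta)$ with $\Delta=\sum(1-1/m_E)E$. The local groups are cyclic and act faithfully on the orbifold line bundle $\cL$ which defines $X$. We have
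\[H:=-(K_Z+\Delta)\sim I\cL,\qquad IH^2=2\alpha,\]
for an integer $I$. The simply connected link is determined by $(Z,\Delta)$. We use the following consequences of the Einstein condition.
\begin{itemize}
\item For a valuation $v$, let $A_\Delta(v)$ be its log discrepancy, and let $S(v)$ and $T(v)$ be the expected and the maximal order of vanishing of $H$. Then $S(v)\le A_\Delta(v)$ and $T(v)\le3S(v)$, see \cite{BJ}.
\item Every local group has order at most $\bar m:=9/H^2$, see \cite{LL}.
\item A non-constant homogeneous function on $X$ has degree at least $I/3$, see \cite{GMSY}.
\end{itemize}

\begin{lemma}\label{lem:curves}
Every curve $E\subset Z$ fulfils $I\,(H\cdot E)/m_E\ge c\alpha^2$.
\end{lemma}
\begin{proof}
The normalisation of $E$ is an orbifold curve whose orders $r_i$ fulfil $m_Er_i\le\bar m$. By adjunction its canonical degree is at most $(K_Z+\Delta+E/m_E)\cdot E\le E^2/m_E$.

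If this degree is positive, it is at least $1/42$. Then the Hodge index theorem gives $(H\cdot E/m_E)^2\ge H^2/(42\bar m)$, which suffices.

Otherwise all but two of the $r_i$ are at most $6$. The degree of $\cL^{m_E}$ on the curve then is at least $1/(60r_1r_2)$. Hence, $I(H\cdot E)/m_E\ge I^2/(60\bar m^2)$.
\end{proof}

\begin{lemma}\label{lem:index}
The numbers $I$, $\bar m$ and $1/(H\cdot E)$ are polynomially bounded.
\end{lemma}
\begin{proof}
It suffices to bound $I$. Let $Z_\infty$ be the divisor at infinity of the projective cone. With respect to $IZ_\infty$, orbit closures have degree at least $I/\bar m$, cones over curves have degree $I(H\cdot E)/m_E$, and $X$ has degree $2\alpha$. Every subvariety of positive dimension degenerates to a sum of these. So it has degree at least $c\alpha^2$.

The Angehrn-Siu theorem \cite[Thm.~5.9]{Ko} says that on a klt pair an adjoint line bundle separates two points, if its nef and big part has sufficiently large degree on all subvarieties through them. The bound depends only on the dimension. We apply it on a resolution which is an isomorphism over $X\setminus\{0\}$. It follows that for some $\lambda=k^{O(1)}$ the functions of degree at most $\lambda I$ separate the points of $X\setminus\{0\}$. Let $f_1,\dots,f_r$ be a homogeneous basis of those of positive degree, with $f_1,f_2,f_3$ algebraically independent. Then $\CC[X]$ is the normalisation of $\CC[f_1,\dots,f_r]$.

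We have $\cL^2\le27/I^3$. Comparing Hilbert functions shows that $\CC(X)$ has degree at most $27\lambda^3$ over $\CC(f_1,f_2,f_3)$. It also shows that the irreducible relation between $f_1,f_2,f_3,f_i$ has weighted degree at most $27\lambda^4I$. So its exponents are at most $81\lambda^4$.

Consider the weights $(w_1,\dots,w_r)$ for which all these relations are homogeneous. They are determined by $w_1,w_2,w_3$, which are subject to linear equations with polynomially bounded coefficients. For any solution the derivation $\sum_{i\le3}w_if_i\,\partial/\partial f_i$ sends every $f_i$ to $w_if_i$. So integral solutions define $\CC^*$-actions on $X$ commuting with $\xi$. As the complexity is $2$, the solutions form a line.

Finally, the greatest common divisor of $\deg f_1,\deg f_2,\deg f_3$ is at most the field degree above. Hence, $I\le3\deg f_1=k^{O(1)}$.
\end{proof}

By \cite{Bi} there are a universal integer $n_0$ and a divisor $B\ge\Delta$, such that $(Z,B)$ is log canonical and $n_0(K_Z+B)\sim0$. Write $A_B$ for its log discrepancy and $\varphi=A_\Delta-A_B\ge0$. On every birational model we denote the divisor $\sum\varphi(E)E$ again by $H$. It is nef.

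\begin{lemma}\label{lem:model}
There are a smooth projective surface $Y_0$ birational to $Z$ and a simple normal crossing divisor $G\subset Y_0$, with boundedly many components and nodes, such that
\begin{enumerate}
\item $(Y_0,G)$, with labelled components and nodes, lies in one of $k^{O(1)}$ irreducible log smooth families,
\item every curve of $Y_0$ outside $G$ is a curve of $Z$ outside $B$,
\item $H\cdot G$ is polynomially bounded.
\end{enumerate}
\end{lemma}
\begin{proof}
Put $\varepsilon=1/(10n_0^2)$. Let $Z'\to Z$ extract the exceptional divisors with $A_\Delta<\varepsilon$. They have $A_B=0$. Denote the crepant boundaries by $\Delta'\le B'$. Write $\Delta'=D+\Theta$, where $D$ is the part with coefficients greater than $1-\varepsilon$. Then $(Z',\Theta)$ is $\varepsilon$-lc.

If $D=0$, put $Z_1=Z$. Otherwise run the $(-D)$-MMP with scaling of $H$. It ends with a Mori fibre space $Z_1$, on whose fibres $H-tD$ is trivial. Since $H-tD$ is pseudo-effective on $Z'$, the bound $T\le3A_\Delta$ gives $t\le4\varepsilon$. Every step is negative for $K+\Theta=-H-D$. So $(Z_1,\Theta)$ is $\varepsilon$-lc.

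If $D=0$ or $Z_1$ has Picard number $1$, then $(Z_1,\Theta)$ is log del Pezzo and hence bounded \cite{Al}. So is the image of $B'$. We take a log resolution, and let $G$ consist of the exceptional curves and the transform of $B'$.

It remains to treat a fibration $Z'\to Z_1\to\PP^1$ with fibre $F$. Here, $H\cdot F\le8\varepsilon<1/n_0^2$. Therefore, a horizontal component of $B'$ has either coefficient $1$ or the same standard coefficient as in $\Delta'$. One of them belongs to $D$. So the horizontal part of $B'$ is a reduced curve of degree $2$, or it is $\Sigma+\frac12C$ with a section $\Sigma$ and $\frac12C\le\Delta'$.

Call a fibre $F_z$ \emph{special} if $(Z',B'+F_z)$ is not log canonical. Such a fibre contributes at least $c$ to the discriminant of the fibration, by the ascending chain condition for log canonical thresholds. By the canonical bundle formula \cite{PS} the discriminant has degree at most $2$. So there are boundedly many special fibres.

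Any other fibre of $Z_1$ is integral, hence a smooth $\PP^1$. We claim that the horizontal curve is smooth along it. In the reduced case this follows from log canonicity. In the other case each component of $F_z\subset Z'$ is a curve of $Z$. It has positive $H$-degree and therefore meets $\Sigma$. By log canonicity there is only one component, and $C$ misses $\Sigma$ there. So $Z_1=Z$ near $C\cap F_z$. The curve $C$ is smooth there, because the local groups are cyclic.

Contract the minimal resolution of $Z'$ to some $\FF_n$ which agrees with $Z_1$ outside the special fibres. Nefness of $H$ on the negative section $E$ gives $nA_\Delta(E)\le2$. Hence, $n\le2\bar m$, and the horizontal curve has polynomially bounded arithmetic genus. An elementary transformation at one of its singular points lowers this genus, since the horizontal degree is at most $3$. It raises $\varphi$ on the fibre by at most $3$. After polynomially many steps the curve is smooth.

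The smooth members of a linear system form an irreducible family, and each special fibre is transversal or simply tangent to our curve. Add the special fibres and resolve the tangencies. The result is $(Y_0,G)$.
\end{proof}

Each node of $G$ gives a cone $\RR^2_{\ge0}$ of monomial valuations, on which $A_B$ is linear. A primitive lattice point $w$ gives a \emph{toroidal} divisor $D_w$. We count all components of $G$ as toroidal. If $E=D_w$ is a curve of $Z$, we call $v_E=m_Ew$ a \emph{vertex}. It fulfils $A_\Delta(v_E)=1$. The union of the cones with $A_B\equiv0$ is the \emph{skeleton}.

\begin{lemma}\label{lem:encode}
The type is determined by one of $e^{o(k)}$ auxiliary data and by $O(\log k)$ chains of polynomially bounded vertices in the skeleton. The edges of each chain are primitive in a prescribed lattice $\Lambda$ of covolume at least $I$, and $\sum q\le H^2$.
\end{lemma}
\begin{proof}
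Let $E$ be a non-toroidal curve of $Z$ which is exceptional over $Y_0$. After toroidal blow-ups its centre is a point on a single divisor $D_w$. We have $A_B(E)\le1$. This forces $A_B(w)=0$, and $E$ is the last curve $E_j$ obtained by blowing up this point $j$ times along $D_w$. We call $E$ a \emph{leaf} of depth $j$ on $w$.

Let $Y\to Y_0$ consist of the toroidal blow-ups needed for all vertices and all these $w$, followed by the blow-ups for the leaves. Every curve of $Z$ appears on $Y$. So there is a morphism $Y\to Z$, and it contracts only curves over $G$.

For the deepest leaf at a point, nefness of $H$ makes the sequence $0,\varphi(E_1),\dots,\varphi(E_j)=0$ convex. So it vanishes. Hence, $H\cdot E_j=\varphi(w)$, and $E_1,\dots,E_{j-1}$ contract to an $A_{j-1}$-point outside $B$. There $H$ is Cartier and $\cL$ generates the local class group. So $j$ divides $I$.

Lemma~\ref{lem:model}\,(3) bounds $\sum\ord_E(G)\,(H\cdot E)$, where $E$ runs over the curves of $Y$. With Lemma~\ref{lem:index} this bounds the vertices, the number of leaves and the rays carrying them polynomially. If $w$ is an interior ray of a cone, with neighbours $w_\pm$, then
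\begin{equation}\label{eq:kink}
\varphi(w_-)+\varphi(w_+)-\varphi(w_-+w_+)=H\cdot D_w+\varphi(w)\sum_{\text{leaves on }w}j.
\end{equation}
So $\varphi$ and $A_\Delta$ are convex on each cone, with a break at every vertex. At a vertex we have $A_B\in\frac1{n_0}\ZZ\cap[0,1]$. Therefore, a cone outside the skeleton contains boundedly many vertices.

Let $w_i=r_i(x_i,1-x_i)$, with $x_i$ increasing, be the interior rays of a cone which carry leaves. Put $\phi(x)=\varphi(x,1-x)$. By \eqref{eq:kink} the slope of $\phi$ jumps by at least $r_i^2\phi(x_i)$ at $x_i$. Moreover, $x_{i+1}-x_i\ge1/(r_ir_{i+1})$. To the right of the minimum of $\phi$ this gives
\[\phi(x_{i+1})/\phi(x_i)\ge1+r_i/r_{i+1}\ge2\sqrt{r_i/r_{i+1}},\]
and similarly to the left. The numbers $r_i$ and $\phi(x_i)^{\pm1}$ are polynomially bounded. So only $O(\log k)$ rays carry leaves. These rays cut the cones of the skeleton into pieces, and the vertices inside a piece form a chain. At its inner vertices $q_i=\varphi(w)\,(H\cdot D_w)$. Hence, $\sum q\le H^2$.

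Write $n_0(B-\Delta)=n_0I\cL+\dv g$, with $\cL$ considered as a $\QQ$-divisor. Outside $G$ the divisor of $g$ is divisible by $n_0I$. So $\chi(w)=w(g)\bmod n_0I$ is linear on each cone. It equals $n_0$ at the vertices of the skeleton. Hence, $\Lambda=\ker\chi$ has index at least $I$ and contains the edges.

Consecutive vertices $v,v'$ meet at a point with local group $\ZZ^2/\langle v,v'\rangle$. This group acts on $\cL$ by the character $(\varphi(w)-w(g)/n_0)/I\bmod\ZZ$. The character vanishes on every point of $v+\Lambda$ in $[v,v']$. As it is faithful, the edge is primitive in $\Lambda$.

As auxiliary data we take the family of $(Y_0,G)$, the number $I$, the maps $\chi$, the vertices outside the chains, the rays with leaves and the number of leaves of each depth on them. The integer $I$ has $k^{o(1)}$ divisors, so there are $\exp(k^{o(1)})$ choices.

For given data and chains, the surfaces $Y$ lie in one irreducible family. The same curves are contracted and the multiplicities agree. So the orbifolds lie in one smooth family. The locus where $H$ is ample is Zariski open, hence connected, and the type is constant on it.
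\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
We verify the remaining assumptions of Proposition~\ref{prop:count} with $\bar q=H^2$. We may assume that the skeleton is non-empty. Let $P$ be the set $\{A_\Delta\le1\}$ in it, so that $\sum p\le2|P|$.

Let $Y^\flat$ be the minimal resolution of a dlt modification of $(Z,B)$, and let $B^\flat\ge0$ be its boundary. We allow further blow-ups of nodes. The curve $\lfloor B^\flat\rfloor$ is a string or a cycle of rational curves. Following \cite{GHK}, the rule
\[w_-+w_+=-(D_w^2)\,w\]
at its inner components defines an integral linear structure on the skeleton. Inside our pieces it agrees with the previous one, since in both structures $\varphi$ breaks by $H\cdot D_w$. By adjunction, an inner component meets only its two neighbours and curves of $Z$ outside $B$.

Let $s$ be a rational function with $\dv s+nH\ge0$. From $\dv s\cdot D_w=0$ we see that $w\mapsto w(s)$ is locally concave. It is at least $-nA_\Delta$. For an irrational direction $v$, its linear part at $v$ defines a valuation of rank $2$. Let $-\Pi_v$ be the corresponding Newton-Okounkov body of $H$. It has area $H^2/2$. By concavity,
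\begin{equation}\label{eq:polar}
\langle m,w\rangle\le A_\Delta(w)\quad\text{for $m\in\Pi_v$ and $w$ at an angle less than $\pi$ from $v$.}
\end{equation}
The barycentre $b$ of $\Pi_v$ fulfils $\langle b,v\rangle=A_\Delta(v)-S(v)\ge0$. So Lemma~\ref{lem:sector} gives
\begin{equation}\label{eq:half}
|P\cap C|\cdot\tfrac12H^2\le\tfrac9{16}\pi^2\quad\text{for every sector $C$ of angle at most }\pi.
\end{equation}

\smallskip\noindent\emph{A string.} The total angle is at most $\pi$. Otherwise there are two inner rational rays at the angle $\pi$. The curves between them support a fibre of a ruling, and the two rays give sections. Then $(Y^\flat,B^\flat)$ is crepant birational to the product of $(\PP^1,0+\infty)$ with a pair on $\PP^1$. Its dual complex is the suspension of a finite set, with our two rays as poles. As they are inner points, it is a circle. This is a contradiction. Hence, we may take $\theta=9/16$.

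\smallskip\noindent\emph{A cycle.} Here $K+\lfloor B^\flat\rfloor$ has a section, so $B^\flat$ is an anticanonical cycle. By \cite[Prop.~1.3]{GHK}, after blowing up nodes, $Y^\flat$ arises from a toric surface by blowing up smooth points of the boundary. Each of these blow-ups changes the linear structure by a shear. The shear fixes the line through the corresponding ray and moves all other directions backwards.

If all these rays lay on one line, the corresponding one-parameter subgroup would act on $(Z,\Delta)$, and $X$ would have complexity at most $1$. Therefore, starting from any ray, the angle of one turn is less than $2\pi$.

If the monodromy has a real eigenvector, the angle starting there is $\pi$, and again $\theta=9/16$. Otherwise the monodromy is a rotation of a square or hexagonal lattice. Let $\omega$ be the total angle in the invariant metric. If $\omega\le\pi$ we conclude as before. So let $4\pi/3\le\omega\le5\pi/3$. Averaging \eqref{eq:half} over all half-planes shows that we may take $\theta=\frac53\cdot\frac9{16}=\frac{15}{16}$.

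We check the other conditions of case (2). From $\dv g\cdot D_w=0$ we see that $\chi$ is linear on the whole skeleton and invariant under monodromy. The group of coinvariants has order at most $3$. So $\Lambda$ has index at most $3$.

The linear parts of $\varphi$ are the corners of a locally convex dual curve, which sweeps out the area $H^2/2$ in one turn. Let $R$ be their maximal length, attained at the angle $0$. The points of this curve with angle in $[\pi/6,\omega-\pi/6]$ have length at most $2H^2/R$. Indeed, each of them spans a triangle inside the curve with the longest corner, with an angle between $\pi/6$ and $5\pi/6$ at the origin.

Let $v$ approach the angle $\omega/2$. By \eqref{eq:polar} the set $\Pi_v\cap\{v\ge0\}$ lies inside the dual curve. Hence,
\[\tfrac49\cdot\tfrac12H^2\le\tfrac\pi2(2H^2/R)^2.\]
This gives $R^2\le9\pi H^2$, as required.
\end{proof}

\section{Rational Reeb fields}\label{sec:rational}
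Let $\cQ\subset\cS$ be the set of marked polygons with a rational Reeb point.

\begin{proposition}\label{prop:rational}
For every $A$ we have $|\cQ|=O(k^{-A}|\cP|)$.
\end{proposition}

We will remove a bounded number of ears from a polygon and show that few ways of attaching ears again lead to $\cQ$.

\begin{lemma}\label{lem:many}
All but a proportion $e^{-ck}$ of the elements of $\cP$ have at least $ck$ ears.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:few} and~\ref{lem:lower} we may assume that $P$ has at least $\eta k$ edges. Cut its boundary into arcs of $b$ edges. In round position most of them have length $O(k^{1/2})$ and turn by $O(1/k)$. So there are $c_1k$ disjoint arcs, avoiding the axis and the extremal points of $y$, whose convex hulls have bounded area.

Suppose that $P$ has at most $t=\lfloor\eta'k\rfloor$ ears. Apply Lemma~\ref{lem:ear} to any $t$ of these arcs. The result lies in $\cP$ and has at most $6t$ ears. To recover $P$ we select the inserted ears. For each of them there are boundedly many lattice polygons of bounded area containing it. So the number of such $P$ is at most $e^{O(t)}\binom{c_1k}{t}^{-1}|\cP|$. For small $\eta'$ this is at most $e^{-t}|\cP|$.
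\end{proof}

Fix $P'\in\cP$ with at least $ck$ edges and polynomially bounded vertices. Its area has order $k^3$. Let $J$ be the set of edges to which exactly one ear can be attached, away from the axis and the extremal points of $y$. For $j\in J$ let $\ell_j$ be the primitive equation of the edge and $\ell_j',\ell_j''$ those of the other sides of the ear, all positive inside $P'$.

For any lattice polygon with primitive edge equations $\ell_i$ and inner normals $n_i$ we have
\[
\Phi:=2F_0=\sum_i\frac{d_i}{\ell_i\ell_{i+1}},\qquad d_i=\det(n_i,n_{i+1}).
\]
Attaching the ear $j$ removes a unimodular cone from the dual cone. So it lowers $\Phi$ by $W_j=1/(\ell_j\ell_j'\ell_j'')$.

Let $s$ be a large even constant. A tuple in $J^s$ is \emph{good} if its edges are distinct and non-adjacent, and attaching its ears gives an element of $\cQ$. We call the resulting Reeb point $x$ a \emph{candidate}. Write $x=\bx/x_3$ with $\bx\in\ZZ^3$ primitive. If $\Phi'$ belongs to $P'$, then
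\begin{equation}\label{eq:critical}
d\Phi'(x)=\sum_{i=1}^sdW_{j_i}(x).
\end{equation}
For $\nu>0$ this holds after restriction to the axis.

There is a primitive vector $e$ with $x\pm cke\in P'$. For $\nu=0$ this follows from \eqref{eq:santalo} and Minkowski's theorem. For $\nu>0$ we take the direction of the axis and use \eqref{eq:santalo} together with the long horizontal edge of $P_t$. Hence, each of our forms fulfils
\begin{equation}\label{eq:size}
\ell(\bx)\ge c\,kx_3|\ell(e)|.
\end{equation}

\begin{lemma}\label{lem:anti}
There is a constant $\kappa>0$, independent of $s$, with the following property. For every candidate $x$ and every sufficiently large even constant $r$, the sum $\sum_{i=1}^r\partial_eW_{j_i}(x)$ takes a given value on at most $k^{(1-\kappa)r}$ tuples in $J^r$.
\end{lemma}
\begin{proof}
Put $a_j=x_3^{-4}\partial_eW_j(x)$. Its denominator $D_j$ divides $(\ell_j\ell_j'\ell_j'')(\bx)^2$. So it is at most $D=(k^{O(1)}x_3)^6$. For all but boundedly many $j$ the three forms have the same non-zero sign on $e$. We first consider only these $j$. By \eqref{eq:size} we have $0<|a_j|=O((kx_3)^{-4})$. Hence, $D_j\ge D^c$.

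All our lines occur as edge lines of four convex lattice polygons of area of order $k^3$. These are $P'$ and three polygons obtained by attaching non-adjacent ears. Suppose that an integer $g$ divides $\ell(\bx)$ for $n\ge6$ edges of one of them. Then $g$ divides the determinant of any three of these forms, and this determinant is non-zero.

Half of these forms are $O(k^3/n)$ at the barycentre. The polar polygon has area $O(k^{-3})$, so three of the corresponding corners span a triangle of area $O(k^{-3}n^{-3})$. Their determinant is $O(k^6/n^6)$. Hence,
\begin{equation}\label{eq:spread}
n=O(1+kg^{-1/6}).
\end{equation}

We deduce that for fixed $0<\theta\le1$ and every positive integer $M\le D^r$,
\begin{equation}\label{eq:gcd}
\#\{j\mid\gcd(D_j,M)\ge D^\theta\}\le k^{1-\theta/36+o(1)}.
\end{equation}
For such a $j$, one of the three forms has $\gcd(\ell(\bx),M)\ge D^{\theta/6}$. If $\log D=O(\log k)$, sum \eqref{eq:spread} over the $k^{o(1)}$ divisors of $M$. Otherwise we may assume $\log D/\log k\to\infty$. Three forms from one polygon have a polynomially bounded common divisor at $\bx$. So for any fixed number of such forms, the product of their greatest common divisors with $M$ is at most $M^2k^{O(1)}$. The set in \eqref{eq:gcd} is then bounded.

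Now consider a relation $\sum_{i=1}^r\pm a_{j_i}=0$. The highest power of each prime occurs in at least two denominators. Let $D^{\theta_i}$ be the greatest common divisor of $D_{j_i}$ with the least common multiple of the preceding denominators. Then $\prod D^{\theta_i}\ge\prod D_{j_i}^{1/2}$, so $\sum\theta_i\ge cr$. Round the $\theta_i$ down to multiples of $1/r$ and apply \eqref{eq:gcd} successively. This leaves at most $k^{(1-c)r}$ relations.

Thus the $L^r$-norm of $\sum_j\exp(2\pi ia_jt)$ over a period is at most $k^{1-c}$. The excluded indices change it by $O(1)$. The $r$-th power of this norm bounds the number of tuples with a given sum.
\end{proof}

\begin{lemma}\label{lem:height}
For $\nu>0$ let $C$ be the axis. For $\nu=0$ let $C$ be the plane, or a $\QQ$-irreducible curve of bounded degree with polynomially bounded integral coefficients. Then there is a form $Q$ of degree $O(k)$, not vanishing on all of $C$, such that every candidate on $C$ fulfils $Q(\bx)=0$ or $x_3\le k^{O(1)}$. The exponent does not depend on $s$.
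\end{lemma}
\begin{proof}
For $\nu=0$ let $\ell_1,\dots,\ell_n$ be the edge equations of $P'$ and put $r=2$. For $\nu>0$ choose one of them for each point in which an edge line meets the axis, and put $r=1$. No three edge lines are concurrent, so $n$ has order $k$. The products $G$ of $n-r$ of these forms span the forms of degree $n-r$ on $C$.

Let $x$ be a candidate on $C$, coming from the polygon $P$. Put $h=\log x_3$ and $L_i=\ell_i(\bx)$. We claim that
\begin{equation}\label{eq:biggcd}
\log\gcd\nolimits_GG(\bx)\ge c\,kh-O(k\log k).
\end{equation}
For a prime $l$ let $\lambda_1\ge\lambda_2\ge\dots$ be the valuations of the $L_i$. The valuation of the greatest common divisor is $\sum_{i>r}\lambda_i$. By \eqref{eq:size} we have $\sum\log L_i\ge(n-2)h$. So it suffices to find, for a small constant $\delta$, numbers $\varepsilon_l\ge0$ with
\[
\lambda_1=O(\beta),\quad\beta:=\max(\lambda_{r+1},\varepsilon_l),\qquad\sum_l\varepsilon_l\log l\le2\delta kh+O_\delta(k\log k).
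\]

Let $\nu=0$. Call a line exceptional if it belongs to only one of $P,P'$, or to one of the $\delta k$ longest edges in round position. Two other edges have $|\det(n_i,n_j)|=O_\delta(k)$. Let $\varepsilon_l$ be the largest valuation of the following numbers: $x_3$, the $d_t$, the exceptional $L_t$, the lattice distances between parallel edges, and the non-zero determinants just mentioned. The sum is as required.

The equation $d\Phi(x)=0$ for $P$ reads $\sum_tc_tn_t=0$ with
\[
c_t=\frac1{L_t^2}\Bigl(\frac{d_{t-1}}{L_{t-1}}+\frac{d_t}{L_{t+1}}\Bigr)=\frac{\det(n_{t-1},n_{t+1})L_t+d_{t-1}d_tx_3}{L_{t-1}L_t^2L_{t+1}}.
\]
Let $i,j$ realise $\lambda_1,\lambda_2$ and suppose $\lambda_1>7\beta$. The second expression gives $\val c_i\le3\beta-2\lambda_1$. The first gives $\val c_t\ge-2\val L_t-\lambda_1$ for all $t$.

If $\lambda_2\le2\beta$, then the term $c_in_i$ has strictly the smallest valuation, which is impossible. Otherwise the edges $i,j$ are not exceptional. They are not parallel either, since $L_i+L_j$ would be $x_3$ times their distance. Take the determinant of the equation with $n_j$. The $j$-th term drops out, and again the $i$-th term has strictly the smallest valuation. Hence, $\lambda_1\le7\beta$.

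Let $\nu>0$. Every point where an edge line meets the axis is a pole of $\Phi$ on the axis. Indeed, a vertex gives a double pole, and two edge lines through an exterior point contribute residues of the same sign. So on the axis
\[\partial_e\Phi=\sum_i\bigl(b_i\ell_i^{-2}+b_i'\ell_i^{-3}\bigr),\]
where $(b_i,b_i')\ne0$ has polynomially bounded height. Let $\varepsilon_l$ be the largest absolute valuation of $x_3$, of the non-zero $b_i,b_i'$, and of the $L_i$ for the poles which belong to only one of $P,P'$. If $\lambda_1$ exceeded a large multiple of $\beta$, one term of $\partial_e\Phi(x)=0$ would have strictly the smallest valuation. This proves \eqref{eq:biggcd}.

Let $\mathcal R$ be the homogeneous coordinate ring of $C$ over $\ZZ$, and let $\rho$ be the rank of $\mathcal R_{n-r}$. By Hadamard's inequality the $G$ generate a subgroup of index $\exp O(\rho k\log k)$. Put $d=\lfloor\delta'k\rfloor$ for a small constant $\delta'$. The rank of $\mathcal R_d$ is at least a constant multiple of $\rho$. So the pigeonhole principle gives $0\ne Q\in\mathcal R_d$ with coefficients $\exp O(k\log k)$, whose products with the $(n-r-d)$-th powers of the three coordinates lie in this subgroup.

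Then $\gcd_GG(\bx)$ divides $Q(\bx)$. If $Q(\bx)\ne0$, we obtain $ckh\le dh+O(k\log k)$ from \eqref{eq:biggcd}. Hence, $h=O(\log k)$.
\end{proof}

\begin{lemma}\label{lem:curve}
Let $\nu=0$ and $|J|\ge k^{1-\kappa/2}$. Fix $A$ and let $s$ be sufficiently large. Let $C$ be an irreducible complex curve of degree $O(k)$. Assume that a proportion at least $\delta=k^{-A}$ of all tuples in $J^s$ are good and have their candidate on $C$. Then $C$ lies in a curve of bounded degree with polynomially bounded integral coefficients. These bounds depend on $A$, but not on $s$.
\end{lemma}
\begin{proof}
Put $T=\lceil k^{2A+5}\rceil$. Choose a large even $r$ with $\rho:=k^{-\kappa r/2}\le T^{-10}$, and let $s\ge3r$. Fix all but $3r$ entries, in such a way that the proportion remains at least $\delta$. Let $K=\CC(C)$. Equation \eqref{eq:critical} takes the form
\[(U+U'+U'')(x)=U_0(x).\]
Here, $U_0\in K^2$ is fixed and $U,U',U''\in K^2$ are independent sums of $r$ random terms $dW_j$. By Lemma~\ref{lem:anti} each sum takes a given value at a candidate with probability at most $\rho$. The same follows for its value in $K^2$.

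Take independent samples $U_1,\dots,U_T$ of $U$. Counting coefficients gives a non-zero polynomial $\Psi$ on $K^2$ of degree at most $2\sqrt T$ which vanishes on all of them. Its coefficients can be chosen as polynomials of degree $O_r(\sqrt T)$ on $C$.

For a suitable choice of the samples, the following holds for a proportion $\delta/4$ of the pairs $(U',U'')$: the samples give at least $\delta T/4$ distinct candidates on $C$. Here we use that two samples give the same candidate with probability at most $\rho$. The function $\Psi(U_0-U'-U'')$ vanishes at these points. Its degree on $C$ is $O_r(k^2\sqrt T)$, which is less than $\delta T/4$. So it vanishes identically.

Consequently, there is an irreducible plane curve $\Gamma$ over $\overline K$, of degree at most $2\sqrt T$, which contains $U'+U''$ with probability at least $\delta_1=\delta/(8\sqrt T)$. If $\Gamma$ is not a line, distinct translates share at most $4T$ points. Then the Cauchy-Schwarz inequality gives $\delta_1^2\le(4T+1)\rho$, which is false. So $\Gamma$ is a line.

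There are at least $\delta_1/\rho$ distinct sums $E$ of $2r$ functions $W_j$ with $dE\in\Gamma$. For any three of them, $d(E_1-E_0)\wedge d(E_2-E_0)$ vanishes along $C$. It remains to choose them so that it does not vanish on the whole plane.

Fix $E_0\ne E_1$. The function $E_1-E_0$ is constant or infinite on only boundedly many edge lines of $P'$. Indeed, each value occurs on boundedly many lines, lines with different values meet in one of boundedly many base points, and no three are concurrent. Choose $E_2$ which involves an index $j$ outside these lines and outside $E_0$. Then $E_2-E_0$ has a pole along $\ell_j=0$, where $E_1-E_0$ is non-constant. So the wedge product is non-zero, and its numerator defines the required curve.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:rational}]
We claim that for large $s$ every $P'$ has $O(k^{s-A})$ good tuples. This is clear if $|J|<k^{1-\kappa/2}$. If $\nu>0$, Lemma~\ref{lem:height} leaves polynomially many candidates.

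If $\nu=0$, apply Lemma~\ref{lem:height} to the plane. Discard the components of $Q=0$ which carry the candidates of a proportion less than $k^{-A-1}$ of all tuples. They account for $O(k^{s-A})$ tuples. The other components are covered by Lemma~\ref{lem:curve}. A second application of Lemma~\ref{lem:height} leaves polynomially many candidates on them.

In all cases the exponent is independent of $s$. By Lemma~\ref{lem:anti} each candidate comes from at most $k^{(1-\kappa)s}$ tuples. This proves the claim.

Now let $P\in\cQ$ have at least $ck$ ears. For all but boundedly many of them the two neighbouring edges converge. Then no other ear can be attached to the same base, since the available segment at lattice distance $1$ is shorter than the base. Removing $s$ well separated ears gives an element $P'\in\cP$ with a good tuple. This can be done in at least $(ck)^s$ ways. Counting these pairs and applying Lemma~\ref{lem:many} gives the result.
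\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:lower} and Proposition~\ref{prop:rational}, at least half of the elements of $\cS$ are irregular. So Lemma~\ref{lem:types} gives
\[
\cN(V)\ge k^{-O(1)}|\cP|\ge e^{(c_0-o(1))k}.
\]
By Propositions~\ref{prop:three} and~\ref{prop:two} at most $2e^{0.98c_0k}$ types come from non-polygonal cones. This proves (3), and together with $|\cP|\le e^{O(k)}$ it proves (1). Finally,
\[\cN_{\mathrm{qr}}(V)\le|\cQ|+2e^{0.98c_0k},\]
and (2) follows from Proposition~\ref{prop:rational}.
\end{proof}

\begin{remark}
By (3) and \cite[Prop.~10.2.27]{BG}, almost every type lives on a connected sum of copies of $S^2\times S^3$. It matters that the manifold is allowed to vary, since on $S^5$ all structures are quasi-regular \cite{Su}. We have not determined the limit in (1), nor how the irregular types divide between toric and non-toric cones.
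\end{remark}

\end{document}
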